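\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[total={150mm,225mm}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\arabic*)},itemsep=-2pt}

\newcommand{\CR}{\mathcal{R}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\NP}{\mathrm{P}}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Scott distance and completeness of\\ Kantorovich--Rubinstein metrics}
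\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A condition on the Scott distance of a metric space, not necessarily symmetric, is shown to be equivalent to each of three properties: the Hoare hyperspace is Yoneda complete; the previsions are Yoneda complete in the Kantorovich--Rubinstein metric; and the topology of the space of Lipschitz functions is determined by its subspaces of bounded Lipschitz constant. The condition holds for all continuous Yoneda complete spaces, and the normalized previsions on such a space form a continuous Yoneda complete space in each bounded Kantorovich--Rubinstein metric. It does not follow from Yoneda completeness alone. There is a Yoneda complete space, with the topology of a countably based algebraic domain, on which even the probability measures are not Yoneda complete.
\end{abstract}

\section{Introduction}

In 1942, Kantorovich \cite{Kan} defined a distance between probability measures on a metric space. If the space is complete, then its Radon probability measures are complete in this distance, just as its closed sets are complete in the Hausdorff distance. Domain theory has two theorems of the same shape: the continuous valuations on a dcpo form a dcpo, and so do its Scott closed sets. Yoneda completeness of metric spaces in the sense of Lawvere \cite{Law} generalizes both Cauchy completeness and directed completeness. So, one may expect a single theorem behind these four.

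In 2017, Goubault-Larrecq \cite{G17} (see also \cite{G21}) developed such a theory for previsions, a class of functionals that includes valuations and closed sets. He obtained completeness in two situations. If a Yoneda complete space $X$ is Lipschitz regular, as every dcpo is, then the topology on its Lipschitz functions is \emph{determined} by the subspaces of $\alpha$-Lipschitz functions, and this makes the spaces of previsions complete. If $X$ is continuous, as every ordinary complete metric space is, determinedness was not available. Completeness was then proved separately for valuations, for the powerdomains, and for sublinear and superlinear previsions. Two problems were left undecided, and to our knowledge have remained so. When is the topology on the Lipschitz functions determined? Is Yoneda completeness of $X$ alone enough to make the valuations, the closed sets or the previsions on $X$ complete?

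In this paper, we solve both problems by means of the Scott distance of Li and Zhang \cite{LZ}. Their idea is to replace Scott closed sets by real-valued functions, the Scott weights, which form an approach structure \cite{Low} that carries more information than the Scott topology. The Kantorovich--Rubinstein metric is defined from the Scott weights, whereas valuations and closed sets are defined from the topology. It turns out that completeness depends on whether certain Scott weights can be recovered from their zero sets. We call this the condition (Z).

The main theorem says that (Z) is equivalent to determinedness, to completeness of the Hoare hyperspace, and to completeness of the space of all previsions. It implies completeness of the valuations. The condition holds whenever the closed sets of formal balls are Baire spaces. In particular, determinedness holds for every continuous Yoneda complete space, and this allows us to extend the continuity theorems of \cite{G17} to arbitrary normalized previsions. Finally, the second problem has a negative answer for valuations, closed sets and previsions alike, even when the underlying topological space is a countably based algebraic domain.

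\section{Preliminaries: Scott weights and previsions}

We refer to \cite{domains,G13} for domain theory. A metric space is a non-empty set $X$ with a map $d:X\times X\lra[0,\infty]$ that vanishes on the diagonal, satisfies the triangle inequality, and has $x=y$ whenever $d(x,y)=d(y,x)=0$. These are the quasi-metric spaces of \cite{G17}. We write $s\ominus t=\max\{s-t,0\}$, with $\infty\ominus\infty=0$, and put $0\cdot\infty=0$. The notation $[h\leq t]$ stands for $\{x\mid h(x)\leq t\}$, and similarly for other relations.

A net $\{x_i\}_i$ is forward Cauchy if $\inf_i\sup_{k\geq j\geq i}d(x_j,x_k)=0$. A point $x$ is its Yoneda limit if $d(x,y)=\inf_i\sup_{j\geq i}d(x_j,y)$ for all $y$. Such a point is unique and satisfies $d(x_i,x)\to0$. The space is Yoneda complete when all forward Cauchy nets have Yoneda limits.

A weight is a function $\phi:X\lra[0,\infty]$ with $\phi(x)\leq\phi(y)+d(x,y)$ for all $x,y$. It converges in $[0,\infty]$ along every forward Cauchy net.

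\begin{defn}(\cite{Wagner,LZ})
A weight $\phi$ is a Scott weight if $\phi(x_i)\to\phi(x)$ whenever $x$ is the Yoneda limit of a forward Cauchy net $\{x_i\}_i$. The set of Scott weights is denoted by $\CR X$. The Scott distance from a point $x$ to a subset $A$ is
\[\si(x,A)=\sup\{\phi(x)\mid \phi\in\CR X,\ \phi|_A=0\}.\]
\end{defn}

The set $\CR X$ contains the constants and is closed under arbitrary suprema, finite minima, and the operations $\phi+r$ and $\phi\ominus r$ \cite[Section 3]{LZ}. Thus $\si(-,A)$ is the largest Scott weight vanishing on $A$, and $\si(-,\varnothing)=\infty$. Since $\phi\ominus\sup_A\phi$ vanishes on $A$, we have
\begin{equation}\label{basic}
\phi(x)\leq\si(x,A)+\sup\nolimits_A\phi\qquad(\phi\in\CR X).
\end{equation}
The zero sets of Scott weights are the closed sets of a topology, the $c$-Scott topology. Topological terms applied to $X$ always refer to it. A closed set $A$ is the zero set of $\si(-,A)$.

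The poset $\B X$ of formal balls is $X\times[0,\infty)$, ordered by $(x,r)\sqsubseteq(y,s)$ if $d(x,y)\leq r-s$. The space $X$ is standard if existence of the join of a directed family in $\B X$ is unaffected by adding a constant to all radii. Yoneda complete spaces are standard \cite{GN}. A Yoneda complete space is continuous if $\B X$ is a continuous dcpo \cite{KW,GN}.

\begin{lem}\label{balls}{\rm(\cite[Theorem 3.19, Proposition 3.24 and their proofs]{LZ})}
Let $X$ be standard. Then
\[\phi\mapsto\B\phi=\{(x,r)\in\B X\mid\phi(x)\leq r\}\]
is a bijection from $\CR X$ onto the Scott closed subsets of $\B X$, and the sets $V_\ep=\{(x,r)\mid r<\ep\}$ are Scott open. The $c$-Scott topology equals the $d$-Scott topology, that is, the topology inherited from $\B X$ along $x\mapsto(x,0)$.
\end{lem}

Let $\CL X$ be the complete lattice of lower semicontinuous functions $X\lra[0,\infty]$, with its Scott topology. For $0<\alpha<\infty$ put
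\[\CL_\alpha X=\{\alpha\phi\mid\phi\in\CR X\},\qquad \CL_\infty X=\bigcup_\alpha\CL_\alpha X,\]
and let $\CL_bX$ be the set of bounded members of $\CL_\infty X$. All of these are subsets of $\CL X$ and carry the subspace topology. By the definition of Scott weights, $\CL_\alpha X$ increases with $\alpha$ and $\CL_\alpha X+\CL_\beta X\subseteq\CL_{\alpha+\beta}X$. For standard $X$, the members of $\CL_\alpha X$ are the $\alpha$-Lipschitz continuous maps of \cite{G17}, by \cite[Lemma 6.3]{GN}.

\begin{defn}(\cite{G17})
The topology of $\CL_\infty X$ is determined if a subset $\CU\subseteq\CL_\infty X$ is open whenever $\CU\cap\CL_\alpha X$ is open in $\CL_\alpha X$ for every $\alpha$.
\end{defn}

\begin{lem}\label{approx}
For every $h\in\CL X$, the set $\{f\in\CL_bX\mid f\leq h\}$ is directed and has supremum $h$.
\end{lem}
\begin{proof}
The set contains $0$ and is closed under binary maxima. Let $0<t<h(x)$ and $\phi=\si(-,[h\leq t])$. Then $\phi(x)>0$. The functions $\min\{t,n\phi\}$ belong to the set, and take the value $t$ at $x$ for large $n$.
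\end{proof}

A prevision \cite{G17} is a Scott continuous map $F:\CL X\lra[0,\infty]$ with $F(rh)=rF(h)$ for all $r\in[0,\infty)$. It is
\begin{itemize}[itemsep=-2pt]
\item sublinear if $F(h+h')\leq F(h)+F(h')$, superlinear if the reverse inequality holds, and linear if both hold;
\item subnormalized if $F(r+h)\leq r+F(h)$ for all $r\in[0,\infty)$, and normalized if equality holds;
\item discrete if $F(\theta\circ h)=\theta(F(h))$ for all Scott continuous $\theta:[0,\infty]\lra[0,\infty]$ with $\theta(0)=0$.
\end{itemize}
Integration identifies the continuous probability valuations with the normalized linear previsions, and the subprobability valuations with the subnormalized linear ones. We write $\V_1X$ and $\V_{\leq1}X$ for these two classes.

For $0<a\leq\infty$, the Kantorovich--Rubinstein metric on previsions is
\[K_a(F,G)=\sup\{F(\phi)\ominus G(\phi)\mid\phi\in\CR X,\ \phi\leq a\}.\]
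In \cite{G17}, $K_\infty$ is written $d_{\rm KR}$ and $K_a$ is written $d^a_{\rm KR}$. By Scott continuity, bounded $\phi$ suffice in this supremum. Homogeneity gives
\begin{equation}\label{scale}
F(f)\leq G(f)+cK_a(F,G)\quad\text{if $f/c\in\CR X$ and $f/c\leq a$.}
\end{equation}
For $f\in\CL_\alpha X$ with $f\leq m$, one may take $c=\max\{\alpha,m/a\}$.

The Hoare hyperspace $\CH X$ is the set of non-empty closed subsets of $X$, with the metric $d_\CH(A,A')=\sup_{x\in A}\si(x,A')$. Each $A\in\CH X$ defines a normalized, discrete and sublinear prevision $F_A(h)=\sup_Ah$, and
\begin{equation}\label{hoare}
K_a(F_A,F_{A'})=\min\{a,d_\CH(A,A')\}.
\end{equation}
Indeed, $\leq$ follows from \eqref{basic}, and $\geq$ from testing on $\min\{a,\si(-,A')\}$. So, for standard $X$ this is the Hoare powerdomain of \cite{G17}.

\section{Steep weights and the condition (Z)}

In an ordinary complete metric space, a non-expansive function that can be decreased at unit speed from every point, as close to $0$ as one likes, is the distance function of its zero set. In this section we formulate this property for the Scott distance, find spaces that have it, and derive its main consequence for Lipschitz functions.

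\begin{defn}
A Scott weight $\phi$ is steep if $\si(x,[\phi\leq\ep])\leq\phi(x)$ for all $x\in X$ and all $\ep>0$. The space $X$ satisfies the condition (Z) if
\[\phi=\si(-,[\phi=0])\]
for every steep Scott weight $\phi$.
\end{defn}

The inequality $\phi\leq\si(-,[\phi=0])$ holds for all Scott weights, so only the opposite one needs checking.

\begin{exmp}
Let $X$ be symmetric with finite distances, and let $\{x_n\}_n$ be a Cauchy sequence without a limit. Then $\phi=\lim_nd(-,x_n)$ is a finite Scott weight without zeros. It is steep, because $[\phi\leq\ep]$ contains almost all $x_n$. Hence (Z) fails. On the other hand, ordinary complete metric spaces are continuous \cite{EH}, so they satisfy (Z) by Corollary \ref{cont} below.
\end{exmp}

\begin{exmp}\label{regular}
Translated through Lemma \ref{balls}, Lipschitz regularity \cite{G17} of a standard space says that $\si(-,\bigcap_iA_i)=\sup_i\si(-,A_i)$ for every filtered family of closed sets. Taking the sets $[\phi\leq\ep]$ shows that it implies (Z). The converse fails for the Hilbert space $\ell^2$. The complements of the finite unions of open balls of radius $1/2$ form a filtered family with empty intersection, and each of them meets the closed unit ball.
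\end{exmp}

\begin{prop}\label{baire}
Let $X$ be standard. If every Scott closed subset of $\B X$ is a Baire space in the relative Scott topology, then $X$ satisfies {\rm(Z)}.
\end{prop}
\begin{proof}
Let $\phi$ be steep and $\ep>0$. By Lemma \ref{balls}, the closure of $\B\phi\cap V_\ep$ is $\B\psi$ for a Scott weight $\psi$. If $0<\delta<\ep$ and $\phi(x)\leq\delta$, then $(x,\delta)\in\B\phi\cap V_\ep$, so $\psi(x)\leq\delta$. By \eqref{basic} and steepness,
\[\psi\leq\si(-,[\phi\leq\delta])+\delta\leq\phi+\delta.\]
Thus $\psi\leq\phi$, which means that $\B\phi\cap V_\ep$ is dense in $\B\phi$.

By the Baire property, $\B\phi\cap\bigcap_nV_{1/n}=[\phi=0]\times\{0\}$ is dense in $\B\phi$. This set lies in the closed set $\B\si(-,[\phi=0])$. So $\B\phi$ lies there too, that is, $\si(-,[\phi=0])\leq\phi$.
\end{proof}

\begin{cor}\label{cont}
A Yoneda complete space satisfies {\rm(Z)} if its formal balls are locally compact and sober in the Scott topology. In particular, it does so if it is continuous, or if $\B X$ is a quasicontinuous dcpo.
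\end{cor}
\begin{proof}
Closed subspaces of locally compact sober spaces are locally compact and sober, hence Baire spaces. Quasicontinuous dcpos, and among them the continuous ones, are locally compact and sober. See \cite{domains,G13} for these facts.
\end{proof}

The next lemma passes from directed suprema with a common Lipschitz bound to arbitrary ones. It was suggested by the link, known in locale theory, between the Baire property and spatiality of countable intersections of open sublocales \cite{Heck}. An ideal of $\CL_\infty X$ is a non-empty lower subset closed under binary maxima.

\begin{lem}\label{ideal}
Suppose that $X$ satisfies {\rm(Z)}. Let $\CJ$ be an ideal of $\CL_\infty X$ such that each $\CJ\cap\CL_\alpha X$ is closed under directed suprema. Then $\CJ$ contains every $g\in\CL_\infty X$ that lies below the pointwise supremum of $\CJ$.
\end{lem}
\begin{proof}
Note that each $\CJ\cap\CL_\alpha X$ is closed under all suprema. Let $g\in\CL_\alpha X$ lie below $\sup\CJ$. For $0<t<\infty$ put
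\[\CA_t=\{\phi\in\CR X\mid\min\{t,n\phi\}\in\CJ\text{ for all }n\geq1\}.\]
This is a lower subset of $\CR X$. It is closed under all suprema, since for fixed $n$ the functions $\min\{t,n\phi\}$ all belong to $\CL_nX$. Let $\phi_t$ be its largest element and $Z_t=[\phi_t=0]$.

\textbf{Step 1}. Every Scott weight vanishing on $Z_t$ belongs to $\CA_t$. Given $\ep>0$, put $\psi=\si(-,[\phi_t\leq\ep])$ and choose an integer $m\geq t/\ep$. For every $n$,
\[\min\{t,n\psi\}\leq\min\{t,m\phi_t\},\]
because the left side is $0$ on $[\phi_t\leq\ep]$ and the right side is $t$ elsewhere. Hence $\psi\in\CA_t$ and $\psi\leq\phi_t$. So $\phi_t$ is steep, and (Z) gives $\phi_t=\si(-,Z_t)$. The claim follows.

\textbf{Step 2}. The Scott weight $\psi_t=(g\ominus t)/\alpha$ belongs to $\CA_t$. Let $f\in\CJ\cap\CL_\beta X$. Since $\min\{t,n(f\ominus t)/\beta\}\leq f$ for all $n$, we have $(f\ominus t)/\beta\in\CA_t$. Therefore $f\leq t$ on $Z_t$. As $f\in\CJ$ was arbitrary, $g\leq t$ on $Z_t$, and Step 1 applies to $\psi_t$.

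\textbf{Step 3}. $g\in\CJ$. For $\eta>0$ and integers $m\geq1$ and $n\geq m\alpha$, we claim that
\begin{equation}\label{stairs}
\min\{g\ominus2\eta,\,m\eta\}\leq\max_{1\leq k\leq m}\min\{k\eta,\,n\psi_{k\eta}\}.
\end{equation}
Let the left side have a value $v>0$ at $x$, and take $k=\lceil v/\eta\rceil$. Then $1\leq k\leq m$ and $v\leq k\eta\leq g(x)-\eta$. So $n\psi_{k\eta}(x)\geq n\eta/\alpha\geq k\eta$, which proves \eqref{stairs}. By Step 2 the right side is in $\CJ$, hence the left side is in $\CJ\cap\CL_\alpha X$. The supremum of the left sides over $\eta$ and $m$ is $g$.
\end{proof}

\begin{prop}\label{determined}
If $X$ satisfies {\rm(Z)}, then the topology of $\CL_\infty X$ is determined.
\end{prop}
\begin{proof}
Let $\CU\subseteq\CL_\infty X$ meet each $\CL_\alpha X$ in a relatively open set. Then $\CC=\CL_\infty X\setminus\CU$ is a lower subset of $\CL_\infty X$, and each $\CC\cap\CL_\alpha X$ is closed under directed suprema. Let $\CW$ be the upper set generated by $\CU$ in $\CL X$. Since $\CW\cap\CL_\infty X=\CU$, it is enough to show that $\CW$ is Scott open.

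Take a directed family $\{h_i\}_i$ in $\CL X\setminus\CW$. The members of $\CL_\infty X$ lying below some $h_i$ form an ideal contained in $\CC$. By Zorn's lemma, enlarge it to an ideal $\CJ$ that is maximal among those contained in $\CC$. Lemma \ref{approx} gives $\sup_ih_i\leq\sup\CJ$.

Let $s$ be the supremum of a directed set $D\subseteq\CJ\cap\CL_\alpha X$. For $f\in\CJ\cap\CL_\beta X$, the function $\max\{s,f\}$ is the supremum of the directed set $\{\max\{e,f\}\mid e\in D\}$, which lies in $\CC\cap\CL_{\max\{\alpha,\beta\}}X$. So $\max\{s,f\}\in\CC$. The ideal generated by $\CJ$ and $s$ is thus contained in $\CC$, and $s\in\CJ$ by maximality.

By Lemma \ref{ideal}, every member of $\CL_\infty X$ below $\sup_ih_i$ belongs to $\CJ$, hence not to $\CU$. Therefore $\sup_ih_i\notin\CW$.
\end{proof}

\section{Completeness of spaces of previsions}

Call a class of previsions on $X$ \emph{closed} if it contains every prevision $F$ for which there is a net $\{F_i\}_i$ in the class with $F_i(f)\to F(f)$ for all $f\in\CL_bX$. The class of all previsions is closed, and intersections of closed classes are closed. Here is the main theorem.

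\begin{thm}\label{main}
For a metric space $X$ and $0<a\leq\infty$, the following are equivalent:
\begin{enumerate}
\item $X$ satisfies {\rm(Z)}.
\item The topology of $\CL_\infty X$ is determined.
\item Every closed class of previsions on $X$ is Yoneda complete under $K_a$.
\item $\CH X$ is Yoneda complete under $\min\{a,d_\CH\}$.
\item Some class of previsions containing $F_A$ for all $A\in\CH X$ is Yoneda complete under $K_a$.
\end{enumerate}
When they hold, Yoneda limits in a closed class are pointwise limits on $\CL_bX$.
\end{thm}

Two lemmas precede the proof. The first supplies closed classes.

\begin{lem}\label{closed}
The sublinear, superlinear, subnormalized, normalized and discrete previsions each form a closed class. So does $\{F_A\mid A\in\CH X\}$.
\end{lem}
\begin{proof}
The set $\CL_bX$ contains the finite constants and is closed under sums and binary maxima, and both operations are continuous on $[0,\infty]$. So the first four properties, as well as preservation of binary maxima, pass to a limit $F$ for arguments in $\CL_bX$. They extend to $\CL X$ by Lemma \ref{approx} and Scott continuity.

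The same argument gives $F(\theta\circ h)=\theta(F(h))$ for a limit of discrete previsions when $\theta$ is a finite maximum of maps $s\mapsto\min\{t,n(s\ominus c)\}$, with $t,n,c\in[0,\infty)$. Indeed, such a $\theta$ is continuous, and composition with it preserves $\CL_bX$. Every Scott continuous $\theta$ with $\theta(0)=0$ is a directed supremum of such maps, so $F$ is discrete.

Now let $F$ be a limit of previsions of the form $F_A$. Then $F$ is normalized and discrete, and preserves binary maxima, hence all suprema. Taking $\theta=1_{(0,\infty]}$ shows that $F(1_U)\in\{0,1\}$ for every open $U$. Let $A$ be the complement of the largest open set $U$ with $F(1_U)=0$. Then $A\neq\varnothing$, and $F(1_U)=1$ exactly when $U$ meets $A$. From $h=\sup_{0<t<\infty}t\,1_{[h>t]}$ we obtain $F(h)=\sup_Ah$.
\end{proof}

Let $\{F_i\}_i$ be a forward Cauchy net of previsions under $K_a$, and put $r_i=\sup_{j\geq i}K_a(F_i,F_j)$, so that $r_i\to0$. For $f\in\CL_bX$ and $c$ as in \eqref{scale}, we have $F_i(f)\leq F_j(f)+cr_i$ whenever $j\geq i$. Hence $F_i(f)$ converges, and
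\begin{equation}\label{naive}
\lim_iF_i(f)=\sup_i\big(F_i(f)\ominus cr_i\big).
\end{equation}
The \emph{limit functional} of the net is
\[F(h)=\sup\Big\{\lim_iF_i(f)\ \Big|\ f\in\CL_bX,\ f\leq h\Big\}\qquad(h\in\CL X).\]
It is monotone and positively homogeneous, and equals $\lim_iF_i$ on $\CL_bX$. This construction, the next lemma and the implication $(2)\Rightarrow(3)$ follow the method of \cite{G17}. We include the short arguments.

\begin{lem}\label{limit}
Let $F$ be the limit functional of a forward Cauchy net $\{F_i\}_i$ in a closed class.
\begin{enumerate}
\item On each $\CL_\alpha X$, $F$ agrees with a Scott continuous map $\CL X\lra[0,\infty]$.
\item If $F$ is Scott continuous, then it belongs to the class and is the Yoneda limit of the net.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $c_m=\max\{\alpha,m/a\}$. For $h\in\CL_\alpha X$, equation \eqref{naive} gives
\[F(h)=\sup_mF(\min\{h,m\})=\sup_{m,i}\big(F_i(\min\{h,m\})\ominus c_mr_i\big).\]
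The last expression is Scott continuous as a function of $h\in\CL X$.

(2) Here $F$ is a prevision, so it belongs to the class. By \eqref{naive} with $c=1$, $K_a(F_i,F)\leq r_i$. Hence $K_a(F_i,G)\leq r_i+K_a(F,G)$ for every prevision $G$. On the other hand, for a bounded Scott weight $\phi\leq a$,
\[F(\phi)\ominus G(\phi)=\lim_i\big(F_i(\phi)\ominus G(\phi)\big)\leq\liminf_iK_a(F_i,G).\]
Thus $K_a(F_i,G)\to K_a(F,G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$ This is Proposition \ref{determined}.

$(2)\Rightarrow(3)$ Let $F$ be the limit functional of a forward Cauchy net in a closed class, and let $0\leq t<\infty$. By Lemma \ref{limit}(1) and determinedness, there is a Scott open $\CW\subseteq\CL X$ with
\[\CW\cap\CL_\infty X=\{h\in\CL_\infty X\mid F(h)>t\}.\]
By Lemma \ref{approx}, a function $h\in\CL X$ lies in $\CW$ if and only if some $f\in\CL_bX$ below $h$ does, and this happens if and only if $F(h)>t$. So $F$ is Scott continuous. Lemma \ref{limit}(2) now gives (3), together with the last assertion of the theorem.

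$(3)\Rightarrow(4)\Rightarrow(5)$ Use Lemma \ref{closed} and equation \eqref{hoare}.

$(5)\Rightarrow(1)$ Let $\phi$ be steep. Put $\psi=\si(-,[\phi=0])$ and $A_n=[\phi\leq1/n]$. We must show that $\psi\leq\phi$. If some $A_n$ is empty, then $\phi=\infty$ by steepness, and there is nothing to prove. Otherwise put $F_n=F_{A_n}$. Steepness and \eqref{hoare} give
\[K_a(F_n,F_m)\leq\sup_{x\in A_n}\si(x,A_m)\leq\sup\nolimits_{A_n}\phi\leq1/n\]
for all $m,n$, and $K_a(F_n,F_m)=0$ when $n\geq m$. So the sequence is forward Cauchy. Its Yoneda limit $F$ in the given class satisfies
\[K_a(F,F_m)=0,\qquad K_a(F_n,F)\leq\limsup_m\big(K_a(F_n,F_m)+K_a(F_m,F)\big)\leq1/n.\]

Let $b=\min\{a,1\}$. By the first relation, $F(\min\{\phi,b\})\leq F_m(\min\{\phi,b\})\leq1/m$ for every $m$, so $F(\min\{\phi,b\})=0$. Since $\psi$ vanishes wherever $\phi$ does,
\[\min\{\psi,b\}=\sup_k\min\big\{\psi,\,b,\,k\min\{\phi,b\}\big\}.\]
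Homogeneity and Scott continuity of $F$ yield $F(\min\{\psi,b\})=0$. By the second relation, $F_n(\min\{\psi,b\})\leq1/n$. Thus $\psi\leq1/n$ on $A_n$ as soon as $1/n<b$. By \eqref{basic},
\[\psi\leq\si(-,A_n)+1/n\leq\phi+1/n\]
for all large $n$, and so $\psi\leq\phi$.
\end{proof}

\begin{cor}
The space of all previsions on $X$ is Yoneda complete under $K_a$ if and only if $X$ satisfies {\rm(Z)}. The same is true of the normalized previsions and of the sublinear previsions. If $X$ satisfies {\rm(Z)}, then $\V_1X$, $\V_{\leq1}X$ and the superlinear previsions are Yoneda complete under every $K_a$.
\end{cor}

By Example \ref{regular} and Corollary \ref{cont}, this covers both the Lipschitz regular and the continuous spaces. No theorem on the extension of valuations to measures has been used.

\section{Previsions on continuous metric spaces}

In this section $a<\infty$, and $\NP X$ is the space of all normalized previsions on $X$ with the metric $K_a$. Its weak topology is generated by the sets $\{F\mid F(h)>t\}$, where $h\in\CL X$ and $t$ is real. For the linear, sublinear and superlinear previsions, the counterpart of the following theorem is in \cite{G17}. Arbitrary previsions are studied from the topological side in \cite{G26}.

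A point $b\in X$ is compact if $d(b,x_i)\to d(b,x)$ whenever $x$ is the Yoneda limit of a forward Cauchy net $\{x_i\}_i$. The space is algebraic if each point is the Yoneda limit of a forward Cauchy net of compact points.

\begin{thm}\label{prevcont}
If $X$ is Yoneda complete and algebraic (resp.\ continuous), then $\NP X$ is Yoneda complete and algebraic (resp.\ continuous), and its $d$-Scott topology is the weak topology.
\end{thm}

We use three facts from \cite[Sections 4 and 5]{LZ}; for the third see also \cite[Section 7]{GN}.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $b$ is compact, then $r\ominus d(b,-)$ is a Scott weight for every $r$.
\item The $c$-Scott topology of an algebraic space is generated by the balls $[d(b,-)<r]$ with compact center $b$.
\item The continuous Yoneda complete spaces are exactly the retracts of the algebraic Yoneda complete ones, under non-expansive maps that preserve Yoneda limits.
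\end{enumerate}

Suppose for the next two lemmas that $X$ is algebraic, and let $C$ be its set of compact points. Give
\[T=\{\phi\in\CR X\mid\phi\leq a\}\]
the topology of pointwise convergence on $C$. The use of a compact space of test functions is borrowed from \cite{G17}.

\begin{lem}\label{test}
The space $T$ is compact Hausdorff. If $F$ is a prevision, $\phi\in T$ and $F(\phi)>s$, then there is $\kappa\in T$ with $F(\kappa)>s$ such that $\kappa\leq\phi'$ for all $\phi'$ in a neighborhood of $\phi$. In particular, $F$ is lower semicontinuous on $T$.
\end{lem}
\begin{proof}
A Scott weight is determined by its values on $C$. By (a), every weight $w:C\lra[0,a]$ is the restriction of the member $\sup_{b\in C}(w(b)\ominus d(b,-))$ of $T$. So $T$ is homeomorphic to the closed set of weights in $[0,a]^C$.

It also follows that $\phi$ is the directed supremum of the functions $\max_{b\in P}(s_b\ominus d(b,-))$, where $P\subseteq C$ is finite and $0\leq s_b<\phi(b)$. One of them, say $\kappa$, has $F(\kappa)>s$. Every $\phi'\in T$ with $\phi'(b)>s_b$ for all $b\in P$ lies above $\kappa$.
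\end{proof}

Call a prevision \emph{simple} if it is a finite maximum of finite minima of convex combinations of evaluations at points of $C$. Simple previsions are normalized and are continuous on $T$.

\begin{lem}\label{sandwich}
Let $F\in\NP X$ and $\ep>0$, and let $\Phi$ be a continuous real function on $T$ with $\Phi<F$ at every point. Then some simple prevision $S$ satisfies $\Phi<S<F+\ep$ at every point of $T$.
\end{lem}
\begin{proof}
Let $\phi,\psi\in T$. We claim that some convex combination $p$ of evaluations at compact points has $p(\phi)>\Phi(\phi)$ and $p(\psi)<F(\psi)+\ep$. If not, separate the convex set of pairs $(p(\phi),p(\psi))$ from the corresponding open quadrant of the plane. This gives $c,c'\geq0$, not both zero, such that
\[c\phi+c'(F(\psi)+\ep)\leq c'\psi+c\Phi(\phi)\]
on $C$. Passing to Yoneda limits, the inequality holds on $X$. Add a large constant to both sides and apply $F$. Since $F$ is normalized, we get $c(F(\phi)-\Phi(\phi))+c'\ep\leq0$, which is absurd.

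Fix $\phi$. For each $p$, the set $\{\psi\in T\mid p(\psi)<F(\psi)+\ep\}$ is open by Lemma \ref{test}. By the claim and compactness, a finite minimum $S_\phi$ of such combinations satisfies $S_\phi<F+\ep$ on $T$ and $S_\phi(\phi)>\Phi(\phi)$. Finitely many of the open sets $[S_\phi>\Phi]$ cover $T$. Let $S$ be the maximum of the corresponding $S_\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prevcont}]
In both cases $X$ satisfies (Z), by (c) and Corollary \ref{cont}. So $\NP X$ is Yoneda complete and its Yoneda limits are pointwise on $\CL_bX$. In Steps 1--3, $X$ is algebraic, and inequalities between previsions are meant pointwise on $T$.

\textbf{Step 1}. Every simple prevision $S$ is compact in $\NP X$. Let $F$ be the Yoneda limit of $\{F_i\}_i$, with $r_i$ as in Section 4. Then $K_a(S,F)\leq K_a(S,F_i)+r_i$. Conversely, let $K_a(S,F)<t$. The open sets $[S-t<F_i-r_i]$ cover $T$, so finitely many of them do. For $j$ above their indices we have $S-t<F_j$, hence $K_a(S,F_j)\leq t$. Thus $K_a(S,F_i)\to K_a(S,F)$.

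\textbf{Step 2}. Every $F\in\NP X$ is the Yoneda limit of a net of simple previsions. Let $I$ be the set of pairs $(S,r)$ with $S$ simple, $r>0$ and $S-r<F$. Preorder it by comparing the functions $S-r$. Evaluation at $0$ shows that $r$ decreases along $I$.

If $\Phi<F$ is continuous, then $\Phi+\eta<F$ for all small $\eta>0$, because $F-\Phi$ is lower semicontinuous on a compact space. Lemma \ref{sandwich} then gives $(S,\eta)\in I$ with $S-\eta>\Phi$. It follows that $I$ is directed and that $r\to0$. Since $F$ is the supremum of such functions $\Phi$, it also follows that $S\to F$ pointwise on $T$, hence on $\CL_bX$. The net is forward Cauchy, as $(S,r)\leq(S',r')$ implies $K_a(S,S')\leq r-r'$. Its limit functional is $F$, so $F$ is its Yoneda limit by Lemma \ref{limit}.

\textbf{Step 3}. The two topologies agree. For $\phi\in T$, the map $F\mapsto F(\phi)$ is a Scott weight of $\NP X$. By Lemma \ref{approx}, each map $F\mapsto F(h)$ is a supremum of multiples of these. So weakly open sets are $c$-Scott open.

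Let $S$ be any compact point of $\NP X$. By Step 2 and compactness, it is a uniform limit on $T$ of simple previsions, hence continuous on $T$. Suppose $K_a(S,F)<t'<t$. For each $\phi\in T$ choose $s$ with $S(\phi)-t'<s<F(\phi)$. Lemma \ref{test} gives $\kappa\in T$ with $F(\kappa)>s$ and a neighborhood of $\phi$ on which $\phi'\geq\kappa$ and $S(\phi')-t'<s$. Cover $T$ by finitely many of these neighborhoods, with data $\kappa_l,s_l$. Every $G$ in the weak neighborhood $\bigcap_l\{G\mid G(\kappa_l)>s_l\}$ of $F$ has $S-t'<G$, hence $K_a(S,G)<t$. So the balls with compact center are weakly open, and (b) and Lemma \ref{balls} finish this step.

\textbf{Step 4}. Let $X$ be continuous. By (c), it is a retract of an algebraic Yoneda complete space $Y$. Each of the two maps $u$ of the retraction acts on previsions by $F\mapsto F(-\circ u)$. Composition with $u$ preserves Scott weights, so this action is non-expansive and preserves Yoneda limits. Thus $\NP X$ is a retract of $\NP Y$, and is continuous by (c). The retraction is continuous both for the $c$-Scott topologies and for the weak topologies. These agree on $\NP Y$, so they agree on $\NP X$.
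\end{proof}

\section{Complete spaces with incomplete spaces of measures}

We now show that Yoneda completeness of $X$ does not suffice. The use of non-measurable sets below is modeled on the example of Sparre Andersen and Jessen \cite{AJ} of a projective system of measures without a limit.

Let $D$ be the set of finite and infinite binary words with the prefix order, and write $|u|$ for the length of $u$. Fix non-empty subsets $S_0\supseteq S_1\supseteq\cdots$ of the Cantor space $2^\omega\subseteq D$ with $\bigcap_kS_k=\varnothing$. On $X_S=D\times\mathbb{N}$ define
\[d((u,n),(v,m))=\begin{cases}0,& m=n\text{ and $u$ is a prefix of $v$},\\ 2^{-n},& m=n+1,\ u\text{ is finite and }v\in S_{|u|},\\ \infty,&\text{otherwise}.\end{cases}\]
We call $D\times\{n\}$ the $n$th level, and write $E_m$ for the union of the levels $n\geq m$. Under the order $d(x,y)=0$, the set $X_S$ is a disjoint union of copies of $D$, hence a countably based algebraic dcpo.

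\begin{lem}\label{ladder}
$X_S$ is a Yoneda complete metric space, and its $d$-Scott topology is the Scott topology of this dcpo. Its Scott weights are the Scott continuous functions $h$ such that
\begin{equation}\label{jump}
h(u,n)\leq h(v,n+1)+2^{-n}\quad\text{whenever $u$ is finite and $v\in S_{|u|}$.}
\end{equation}
\end{lem}
\begin{proof}
A step of finite length between different levels ends at an infinite word, and the distance from there to any other point is infinite. Together with $S_{k+1}\subseteq S_k$, this gives the triangle inequality.

In a forward Cauchy net, the distances $d(x_j,x_k)$ with $j\leq k$ are finite from some index on. If the level changes after that index, the net is eventually constant. Otherwise it is eventually a monotone net in one level $n$. If it is not eventually constant, it then consists of finite prefixes of an infinite word $u$, with lengths tending to infinity. Its distance to $(u,n)$ is $0$. Its distance to any other point is eventually $\infty$; for points of level $n+1$ this uses $\bigcap_kS_k=\varnothing$. So $(u,n)$ is the Yoneda limit.

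This proves completeness and the description of the Scott weights. If $U\subseteq D$ is Scott open, then $2^{-n}1_{U\times\{n\}}$ is a Scott weight. So the topology is as stated.
\end{proof}

\begin{prop}\label{noZ}
$X_S$ does not satisfy {\rm(Z)}. Hence the topology of $\CL_\infty X_S$ is not determined, and neither the Hoare hyperspace, nor the sublinear previsions, nor all previsions on $X_S$ are Yoneda complete under any $K_a$.
\end{prop}
\begin{proof}
The function $\phi(u,n)=2^{1-n}$ is a finite Scott weight without zeros. Let $h$ be a Scott weight, and $s_n$ its supremum on level $n$. As the sets $S_k$ are non-empty, \eqref{jump} gives $h(u,n)\leq s_{n+1}+2^{-n}$ for finite $u$, and Scott continuity gives $s_n\leq s_{n+1}+2^{-n}$. So $h\leq\phi$ whenever $h$ vanishes on some $E_m$. Each set $[\phi\leq\ep]$ contains some $E_m$, hence $\phi$ is steep. But $\si(-,[\phi=0])=\infty$. The rest follows from Theorem \ref{main}.
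\end{proof}

A bounded continuous valuation on a continuous dcpo extends uniquely to a Borel measure \cite{AES}, and on a countably based space every Borel measure restricts to a continuous valuation. Thus $\V_1X_S$ and $\V_{\leq1}X_S$ are the spaces of Borel probability and subprobability measures on $X_S$. We write $\lambda^*$ for the outer measure of $\lambda$.

\begin{thm}\label{measures}
Let $0<a\leq\infty$. The space $\V_1X_S$ is Yoneda complete under $K_a$ if and only if $\inf_k\lambda^*(S_k)=0$ for every Borel probability measure $\lambda$ on $2^\omega$. The same holds for $\V_{\leq1}X_S$.
\end{thm}
\begin{proof}
Write $X=X_S$ and $b=\min\{a,1\}$. Note that each $b1_{E_m}$ is a Scott weight bounded by $a$.

\textbf{Necessity}. Suppose that $\inf_k\lambda^*(S_k)>0$. Choose decreasing Borel sets $H_k\supseteq S_k$ with $\lambda(H_k)=\lambda^*(S_k)$, and condition $\lambda$ on $\bigcap_kH_k$. After this replacement, every Borel set containing some $S_k$ has measure $1$. Let $\mu_n$ be the copy of $\lambda$ on $2^\omega\times\{n\}$.

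Let $h$ be a Scott weight and $u$ a finite word. By \eqref{jump}, the Borel set
\[\{v\in2^\omega\mid h(u,n)\leq h(v,n+1)+2^{-n}\}\]
contains $S_{|u|}$, so it has measure $1$. Therefore
\[h(u,n)\leq\int h\,d\mu_{n+1}+2^{-n}.\]
By Scott continuity this holds for infinite $u$ as well. Integrating against $\mu_n$ gives $K_a(\mu_n,\mu_{n+1})\leq2^{-n}$, so $\{\mu_n\}_n$ is forward Cauchy.

A Yoneda limit $\mu$ in either space would satisfy $K_a(\mu_n,\mu)\to0$. Testing on $b1_{E_m}$ would give $\mu(E_m)=1$ for every $m$. This is impossible for a finite measure, since the sets $E_m$ decrease to the empty set.

\textbf{Sufficiency}. We first prove that for all $\nu,\mu\in\V_{\leq1}X$ and all $m$,
\begin{equation}\label{tight}
\nu(X\setminus E_m)\leq\mu(X\setminus E_{m+1})+K_a(\nu,\mu)/b.
\end{equation}
Fix $\ep>0$. For each $n\geq m$, the hypothesis and outer regularity give an integer $k_n$ and an open set $O_{n+1}\subseteq2^\omega$ containing $S_{k_n}$, with $\mu(O_{n+1}\times\{n+1\})<\ep2^{-n-1}$. For $n>m$, the Scott open sets
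\[\{u\in D\mid |u|\geq l\text{ and all infinite words extending $u$ lie in }O_n\}\]
decrease to $O_n$ as $l\to\infty$. Choose one of them, $W_n$, with $l\geq k_n$ and $\mu(W_n\times\{n\})<\ep2^{-n}$. Put $W_m=\{u\mid|u|\geq k_m\}$ and
\[U=(X\setminus E_m)\cup\bigcup_{n\geq m}(W_n\times\{n\}).\]
The set $U$ is open. A step of finite length that starts in $U$ ends in $U$, because $2^\omega\subseteq W_m$ and $S_{|u|}\subseteq S_{k_n}\subseteq W_{n+1}$ for every finite $u\in W_n$. Hence $b1_U$ is a Scott weight, and
\[\nu(X\setminus E_m)\leq\nu(U)\leq\mu(U)+K_a(\nu,\mu)/b\leq\mu(X\setminus E_{m+1})+\ep+K_a(\nu,\mu)/b.\]
This proves \eqref{tight}.

Now let $\{\mu_i\}_i$ be forward Cauchy in either space, with limit functional $F$ and with $r_i$ as in Section 4. Apply \eqref{tight} to $\mu_i$ and $\mu_j$ for $j\geq i$, and take the limit in $j$. This gives
\[F(1_{E_{m+1}})\leq F(1)-\mu_i(X\setminus E_m)+r_i/b.\]
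Letting first $m$ and then $i$ grow, we find that $F(1_{E_m})\to0$.

For $h\in\CL X$ and $m\geq1$, put $h_m=\min\{h,m\}\cdot1_{X\setminus E_m}$. By Lemma \ref{ladder}, $h_m\in\CL_{m2^m}X$. So $h\mapsto F(h_m)$ is Scott continuous by Lemma \ref{limit}(1). If $f\in\CL_bX$ satisfies $f\leq h$ and $f\leq c$, then $f\leq h_m+c1_{E_m}$ for $m\geq c$. Since $F$ is additive on $\CL_bX$, it follows that $F(f)\leq F(h_m)+cF(1_{E_m})$. Therefore $F(h)=\sup_mF(h_m)$, and $F$ is Scott continuous. By Lemmas \ref{closed} and \ref{limit}(2), it is the Yoneda limit of the net.
\end{proof}

\begin{cor}
There is a Yoneda complete metric space $X$, whose $d$-Scott topology is that of a countably based algebraic dcpo, such that neither $\V_1X$ nor $\V_{\leq1}X$ is Yoneda complete under any $K_a$.
\end{cor}
\begin{proof}
The space $2^\omega$ has continuum many uncountable closed subsets, each of cardinality continuum. Bernstein's transfinite construction therefore yields pairwise disjoint sets $N_0,N_1,\dots$, each meeting all of them. Let $S_k=\bigcup_{j\geq k}N_j$. Every closed set disjoint from $S_k$ is countable. So $\lambda^*(S_k)=1$ for the coin-tossing measure $\lambda$, and Theorem \ref{measures} applies.
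\end{proof}

\begin{exmp}
Let $S_k=\{0^j1^\omega\mid j\geq k\}$. These sets are Borel and decrease to the empty set, so $\V_1X_S$ is Yoneda complete by Theorem \ref{measures}. Yet $\CH X_S$ is not, by Proposition \ref{noZ}. Thus (Z) is not necessary for completeness of the valuations alone.
\end{exmp}

The outcome may be summarized as follows. For closed sets, for sublinear previsions and for all previsions, completeness is equivalent to (Z), as is determinedness. For valuations, (Z) is sufficient and Yoneda completeness of the space is not. We give no necessary and sufficient condition for valuations on an arbitrary space; Theorem \ref{measures} shows that such a condition has to detect questions of measurability. None of these properties can be read off from the topology. All the spaces $X_S$ have the same topology as the dcpo $D\times\mathbb{N}$, which satisfies (Z) when its distances are taken in $\{0,\infty\}$. It is the Scott distance that tells them apart.

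\end{document}
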